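\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\be}{\mathbf e}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Ill-posedness for density-dependent viscosity]{Compressible Navier-Stokes equation with density-dependent shear viscosity: ill-posedness for bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

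\begin{document}

\begin{abstract}
For the compressible Navier-Stokes equation with constant viscosity, Hoff proved that a small bounded perturbation of a constant density generates a global solution with bounded density. We show that this fails in every dimension $d\ge2$ when the shear viscosity increases with the density and the bulk viscosity does not decrease. Smooth data at rest, arbitrarily close to a constant in $L^\infty\cap W^{1,d}$, reach arbitrarily large density in arbitrarily short time. For some continuous data of this kind, no finite energy weak solution keeps its density between two positive constants on any time interval. The main step is to compute the singular part of the Green's function along the solution itself, and to glue it to that solution on a much smaller scale. Repeated gluing is governed by an ordinary differential equation, along which the density is unbounded.
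\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

Consider the barotropic compressible Navier-Stokes equation in $\R^d$, $d\ge2$,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=\dv\bS(\rho,\nabla u),
\end{aligned}\right.
\qquad \bS(\rho,L)=\mu(\rho)(L+L^{\mathsf T})+\lambda(\rho)(\tr L)I.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $P$ the pressure, $\mu$ the shear viscosity and $\lambda+2\mu/d$ the bulk viscosity. We always assume
\begin{equation}\label{basic}
\mu,\lambda,P\in C^\infty(0,\infty),\qquad \mu>0,\qquad 2\mu+d\lambda\ge0,\qquad P'>0,
\end{equation}
and write $\nu=2\mu+\lambda$. In particular $\mu+\lambda\ge0$. We study perturbations of the state $(\rho,u)=(1,0)$ for which the density is small in $L^\infty$.

In one dimension, Liu and Yu \cite{LY} and Wang, Yu and Zhang \cite{WYZ} proved global stability for small $BV\cap L^1$ data, for the isentropic and the full system respectively. They represent the solution by an effective Green's function. For short times it is a heat kernel whose conductivity is taken from the solution itself, and for long times it is the Green's function of the constant state. The jumps of the density are carried by a Dirac mass in the Green's function. They decay exponentially, because the momentum flux is continuous across them.

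In higher dimensions with constant viscosity, the role of the flux is played by $\nu\dv u-P$, which is more regular than either of its terms. Using it, Hoff \cite{H1,H2} constructed global weak solutions for densities that are merely close to a constant in $L^2\cap L^\infty$, and showed that the density stays between two positive constants. The same structure underlies the small energy classical solutions of Huang, Li and Xin \cite{HLX} and the later theory of bounded densities \cite{DFP,DM,PV}. It survives when $\lambda$ depends on $\rho$ and $\mu$ is constant; see Zhang and Fang \cite{ZF} and Zhang \cite{Zh}.

When $\mu$ depends on $\rho$, the flux acquires a singular integral of $(\mu(\rho)-\mu(1))\nabla u$, and the known constructions of solutions with bounded density ask for more than boundedness. Danchin \cite{Da} works in the critical Besov spaces $\dot B^{d/p}_{p,1}$. Zodji \cite{Zo} obtains global discontinuous solutions in the plane, for densities that are H\"older continuous on both sides of a $C^{1+\alpha}$ interface. Weak solutions based on the Bresch-Desjardins entropy \cite{BD,VY} come with no pointwise bound on $\rho$. To our knowledge it has remained open whether Hoff's theory extends to a density-dependent shear viscosity, even locally in time.

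We show that it does not. Our main results hold under the condition
\begin{equation}\label{mono}
\mu'(\rho)>0,\qquad (\mu+\lambda)'(\rho)\ge0\qquad\text{for }\rho\ge1,
\end{equation}
which is satisfied if $\mu'>0$ and the bulk viscosity is nondecreasing. Put
\[
\|f\|_*=\|f\|_{L^\infty}+\|\nabla f\|_{L^d},\qquad B_\eta=\{|x|<\eta\}.
\]

\begin{theorem}[Main Theorem: Norm inflation]\label{T1}
Suppose \eqref{basic} and \eqref{mono} hold. For any $K>1$ and $\eta>0$ there are $\tau\in(0,\eta)$ and a density $\rho_0$ with
\begin{equation}\label{small}
\rho_0-1\in C_c^\infty(B_\eta),\qquad \|\rho_0-1\|_*\le\eta,
\end{equation}
such that the solution of \eqref{NS} with data $(\rho_0,0)$ is smooth on $[0,\tau]$ and satisfies $\rho(0,\tau)>K$.
\end{theorem}

\begin{theorem}[Main Theorem: Non-existence]\label{T2}
Suppose \eqref{basic} and \eqref{mono} hold. For any $\eta>0$ there is a continuous density $\rho_0$, smooth away from the origin, with $\rho_0=1$ outside $B_\eta$ and $\|\rho_0-1\|_*\le\eta$, which has the following property. For no $T>0$ does \eqref{NS} have a finite energy weak solution on $(0,T)$ with data $(\rho_0,0)$ and $\rho,1/\rho\in L^\infty(\R^d\times(0,T))$.
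\end{theorem}

Weak solutions are understood as in Definition \ref{D:weak}. Without any monotonicity, the constant state is still unstable.

\begin{theorem}[Instability for general viscosity laws]\label{T3}
Suppose \eqref{basic} holds, $\mu'(1)\ne0$, and $\mu(1)+\lambda(1)>0$ (which is automatic if $d\ge3$). Then there is $c_0>0$ with the following property. For any $\eta>0$ there are $\tau\in(0,\eta)$ and $\rho_0$ satisfying \eqref{small}, such that the solution with data $(\rho_0,0)$ is smooth on $[0,\tau]$ and $|\rho(0,\tau)-1|\ge c_0$.
\end{theorem}

\begin{remark}
Condition \eqref{mono} holds for all power laws $\mu=\mu_0\rho^\alpha$, $\lambda=\lambda_0\rho^\alpha$ with $\alpha>0$ that satisfy \eqref{basic}, including the viscous shallow water system. It also holds for $\mu=1+\epsilon\arctan\rho$ and any constant $\lambda\ge0$. Thus neither a nearly constant shear viscosity nor a large bulk viscosity restores Hoff's theorem. The exponent $d$ in Theorem \ref{T2} is sharp: if $\rho_0-1$ has compact support and $\nabla\rho_0\in L^q$ with $q>d$, then \cite{Da} gives a local solution with bounded density.
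\end{remark}

\begin{remark}
We do not prove that a single smooth solution blows up. Nor does Theorem \ref{T2} exclude weak solutions whose density is unbounded or approaches vacuum.
\end{remark}

The proof resembles \cite{LY,WYZ} in that short scales are described by a kernel whose coefficients come from the solution itself, and this kernel is then glued to a description of the long scales. We linearize along the deformation history $F(t)$ of one fluid particle, and compute the singular part of the Green's function from the continuity of the flux. At the constant state its density component is the Dirac mass found in one dimension. Along a sheared history it is a Fourier multiplier of order zero, which amplifies thin layers of one orientation and damps those of another. Being scale invariant, it can be glued to a smooth solution on an arbitrarily small scale. This gives a new smooth solution with a new history, and we repeat the step with the new coefficients. We take $N$ steps of amplitude $O(1/N)$ with disjoint supports. As $N\to\infty$ the data tend to $1$ in $\|\cdot\|_*$, while the history follows an ordinary differential equation along which the density becomes large.

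Several ingredients have precedents elsewhere. Nested layers of alternating direction are the staircase laminates of Faraco \cite{Fa} and Astala, Faraco and Sz\'ekelyhidi \cite{AFS}, who used them for elliptic equations. The passage from many small laminations to a differential equation is the differential scheme in the theory of composites \cite{Mi}. Stacking scales to exploit an unbounded singular integral, and superposing infinitely many such data, are ideas of Bourgain and Li \cite{BL} and Elgindi and Masmoudi \cite{EM}. Our differential equation plays a role similar to that of Elgindi's fundamental model \cite{El}. The ill-posedness results of Chen, Miao and Zhang \cite{CMZ} concern constant viscosity and Besov spaces with a large integrability exponent, and have a different mechanism.

Section \ref{sec:2} collects the facts we need on weak and smooth solutions. In Section \ref{sec:3} we construct the singular part of the Green's function and study the differential equation that it generates. In Section \ref{sec:4} we carry out the gluing and prove the theorems.

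\section{Preliminary}\label{sec:2}

We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, and $(\nabla u)_{ij}=\partial_ju_i$. We fix the integer $m=[d/2]+2$, so that $m>d/2+1$. A solution is called \emph{smooth} on $[0,\tau]$ if $(\rho-1,u)\in C^\infty([0,\tau];H^k)$ for every $k$, and $\inf\rho>0$.

\subsection{Weak solutions}
Let $\Pi''(\rho)=P'(\rho)/\rho$. For a function $f$, put $f(\rho|r)=f(\rho)-f(r)-f'(r)(\rho-r)$.

\begin{definition}\label{D:weak}
A pair $(\rho,u)$ with $\rho,1/\rho\in L^\infty$ is a finite energy weak solution on $(0,T)$ with data $(\rho_0,0)$ if
\[
\rho-1,\ u\in L^\infty(0,T;L^2),\qquad \nabla u\in L^2(0,T;L^2),
\]
the equations \eqref{NS} and the initial conditions hold in the sense of distributions, and for a.e.\ $t$
\[
\int\Big(\frac12\rho|u|^2+\Pi(\rho|1)\Big)(x,t)\,dx+\int_0^t\!\!\int\bS(\rho,\nabla u):\nabla u\,dxds\le\int\Pi(\rho_0|1)\,dx.
\]
\end{definition}

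Let $L^s$ be the symmetric part of $L$. By \eqref{basic}, $\bS(\rho,L):L\ge2\mu\big(|L^s|^2-(\tr L)^2/d\big)\ge0$. Since $2\|(\nabla w)^s\|^2=\|\nabla w\|^2+\|\dv w\|^2$ and $d\ge2$, we have Korn's inequality
\begin{equation}\label{Korn}
\int\bS(\rho,\nabla w):\nabla w\,dx\ge\big(\inf\mu(\rho)\big)\|\nabla w\|^2,\qquad w\in H^1.
\end{equation}

\begin{lemma}\label{L:ws}
Let $(\bar\rho,\bar u)$ be smooth on $[0,\tau]$ with data $(\bar\rho_0,0)$. Let $(\rho,u)$ be a finite energy weak solution on $(0,\tau)$ with data $(\rho_0,0)$, where $K^{-1}\le\rho,\rho_0\le K$. Then
\[
\|\rho-\bar\rho\|_{L^2(\R^d\times(0,\tau))}\le C\|\rho_0-\bar\rho_0\|,
\]
where $C$ depends only on $K$, $\tau$ and $(\bar\rho,\bar u)$.
\end{lemma}

\begin{proof}
This is the relative energy method of \cite{FJN}. Put $w=u-\bar u$, $\bar\bS=\bS(\bar\rho,\nabla\bar u)$ and $\mathcal E=\int\big(\frac12\rho|w|^2+\Pi(\rho|\bar\rho)\big)dx$. Test the momentum equation with $\bar u$, and the continuity equation with $\frac12|\bar u|^2$ and $\Pi'(\bar\rho)-\Pi'(1)$. Together with the energy inequality and the equations for $(\bar\rho,\bar u)$, this gives
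\begin{align*}
&\mathcal E(t)+\int_0^t\!\!\int\big(\bS(\rho,\nabla u)-\bar\bS\big):\nabla w\\
&\qquad\le\mathcal E(0)-\int_0^t\!\!\int\Big[\rho\,w\cdot(w\cdot\nabla)\bar u+P(\rho|\bar\rho)\dv\bar u+\Big(\frac\rho{\bar\rho}-1\Big)w\cdot\dv\bar\bS\Big].
\end{align*}
The densities stay in a compact subset of $(0,\infty)$. Hence $\mathcal E$ is comparable to $\|w\|^2+\|\rho-\bar\rho\|^2$, and the last integral is bounded by $C\int_0^t\mathcal E$. Moreover $\bS(\rho,\nabla u)-\bar\bS=\bS(\rho,\nabla w)+O(|\rho-\bar\rho|)$. We conclude by \eqref{Korn}, Young's inequality and Gronwall's lemma.
\end{proof}

\subsection{Smooth solutions in Lagrangian coordinates}
We use the classical local theory of symmetrizable hyperbolic-parabolic systems.

\begin{proposition}[Local existence, \cite{Ka,Se}]\label{P:local}
Suppose $\rho_0-1,u_0\in C_c^\infty$ and $\rho_0>0$. Then \eqref{NS} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|(\rho-1,u)\|_{H^m}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$.
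\end{proposition}

Let $X(y,t)$ be the flow of $u$, with $X(y,0)=y$. The density of the particle $y$ is $\rho_0(y)/\det\nabla X$, and \eqref{NS} becomes
\begin{equation}\label{Lag}
\rho_0X_{tt}=\dv\bT(\rho_0,\nabla X,\nabla X_t).
\end{equation}
Here, with $\rho=r/\det F$,
\begin{equation}\label{Piola}
\bT(r,F,F')=(\det F)\big(\bS(\rho,F'F^{-1})-P(\rho)I\big)F^{-\mathsf T}=:\cA(r,F)F'+\cB(r,F).
\end{equation}
The maps $\cA,\cB$ are smooth on $\{r>0,\ \det F>0\}$, and
\begin{equation}\label{quad}
\cA(r,F)F':F'=(\det F)\,\bS(\rho,F'F^{-1}):F'F^{-1}.
\end{equation}
Suppose $Y$ is a diffeomorphism of $\R^d$ and $(r,\nabla Y)$ takes values in a compact subset of $\{r>0,\ \det F>0\}$. Then \eqref{quad}, a change of variables and \eqref{Korn} yield
\begin{equation}\label{coer}
\int\cA(r,\nabla Y)\nabla w:\nabla w\ge c\|\nabla w\|^2,\qquad w\in H^1,
\end{equation}
where $c>0$ depends only on the compact set.

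\begin{definition}
A positive density $\rho_0$ is \emph{admissible on $[0,\tau]$} if $\rho_0-1\in C_c^\infty(\R^d\setminus\{0\})$, $\rho_0$ is even in each coordinate, and the solution with data $(\rho_0,0)$ is smooth on $[0,\tau]$. Its \emph{history} is the matrix function $F(t)=\nabla X(0,t)$.
\end{definition}

By uniqueness, the flow of an admissible density commutes with the coordinate reflections. Therefore $X(0,t)=0$, the history is smooth and diagonal, and
\begin{equation}\label{centre}
F(0)=I,\qquad \dot F(0)=0,\qquad \rho(0,t)=1/\det F(t).
\end{equation}
We measure histories in the norm $|\cdot|_\tau$ of $H^1(0,\tau;\R^{d\times d})$, and set
\[
\cH=\{F:\ |F|_\tau<\infty,\ F(0)=I,\ \min\det F>0\},\qquad
\cH_M=\{F\in\cH:\ |F|_\tau\le M,\ \det F\ge1/M\}.
\]

\section{Green's function}\label{sec:3}

On a very small scale inertia is negligible, and a smooth flow looks like an affine flow $y\mapsto F(t)y$. In this section we compute the response of such a flow to a perturbation of the initial density. This is the part of the Green's function that survives at high frequency.

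\subsection{Singular part along a history}
Fix $F\in\cH$, and evaluate $\cA$, $\bT_F=\partial_F\bT$ and $\bT_r=\partial_r\bT$ at $(1,F(t),\dot F(t))$. For a unit vector $n$, let $b_n(t)\in\R^d$ solve
\begin{equation}\label{flux}
\big(\cA(\dot b\otimes n)+\bT_F[b\otimes n]+\bT_r\big)n=0,\qquad b(0)=0,
\end{equation}
and put $V_n(F)=b_n\otimes n$. Equation \eqref{flux} says that, to first order, the flux $\bT n$ is continuous across a layer with normal $n$.

\begin{lemma}\label{L:Vn}
The map $(F,n)\mapsto V_n(F)\in H^1(0,\tau)$ is bounded and Lipschitz continuous for $F\in\cH_M$ and $|n|=1$. Moreover $V_{-n}=V_n$.
\end{lemma}

\begin{proof}
Write \eqref{flux} as $Q_n\dot b+C_nb=h$, where $h=-\bT_rn$. With $\tilde n=F^{-\mathsf T}n$, formula \eqref{quad} gives
\[
Q_nb\cdot b=(\det F)\big(\mu|b|^2|\tilde n|^2+(\mu+\lambda)(b\cdot\tilde n)^2\big)\ge c|b|^2.
\]
Since $\bT$ is affine in $F'$, the functions $Q_n\in L^\infty(0,\tau)$ and $C_n,h\in L^2(0,\tau)$ are bounded and Lipschitz in $(F,n)$. By Gronwall's lemma, for any right-hand side $h$,
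\begin{equation}\label{ODEest}
\|b\|_{H^1(0,\tau)}\le C\|h\|_{L^2(0,\tau)}.
\end{equation}
We apply this to $b_n$ and to the difference of two solutions. Finally, $b_{-n}=-b_n$.
\end{proof}

For $a\in C_c^\infty(\R^d)$ define
\begin{equation}\label{Va}
V^a(F)=(2\pi)^{-d}\int V_{\xi/|\xi|}(F)\,\hat a(\xi)\,d\xi.
\end{equation}
Let $\mathcal G$ be the closure of $\{\nabla\varphi:\varphi\in C_c^\infty(\R^d;\R^d)\}$ in $H^m$, and let $\cP$ be the orthogonal projection onto $\mathcal G$. In Fourier variables $\widehat{\cP Z}=(\hat Zn)\otimes n$ with $n=\xi/|\xi|$. Hence $\dv Z=\dv\cP Z$, and this vanishes exactly when $\cP Z=0$.

\begin{lemma}\label{L:cell}
Given $a\in C_c^\infty$, $M$ and $\tau$, there are $\varepsilon_0,C_a>0$ with the following property. For $F\in\cH_M$ and $0<\varepsilon\le\varepsilon_0$ there is $G(z,t)$ in $H^1(0,\tau;\mathcal G)$, with $G(\cdot,0)=0$, such that $1+\varepsilon a\ge\frac12$, $\det(F+G)\ge\frac1{2M}$, and
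\begin{gather}
\cP\big[\bT(1+\varepsilon a,F+G,\dot F+G_t)-\bT(1,F,\dot F)\big]=0,\label{cell}\\
|G(0,\cdot)-\varepsilon V^a(F)|_\tau\le C_a\varepsilon^2.\label{cellexp}
\end{gather}
\end{lemma}

\begin{proof}
Write \eqref{cell} as
\[
\mathcal LG+\varepsilon\cP(a\bT_r)+\mathcal R(\varepsilon,G)=0,\qquad \mathcal LG=\cP\big(\cA G_t+\bT_F[G]\big).
\]
The coefficients of $\mathcal L$ do not depend on $z$, and on $\hat G=b\otimes n$ it acts by $b\mapsto Q_n\dot b+C_nb$. By \eqref{ODEest} and Plancherel's theorem, $\mathcal L$ is an isomorphism from $\{G\in H^1(0,\tau;\mathcal G):G(\cdot,0)=0\}$ onto $L^2(0,\tau;\mathcal G)$, uniformly for $F\in\cH_M$.

Recall that $H^m$ is an algebra, that $H^1(0,\tau;H^m)\subset C([0,\tau];H^m)$, and that $\bT$ is affine in $F'$. So, in the norms of the two spaces above and for small $\varepsilon,G,G'$, the Taylor remainder satisfies
\[
\|\mathcal R(\varepsilon,0)\|\le C\varepsilon^2,\qquad
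\|\mathcal R(\varepsilon,G)-\mathcal R(\varepsilon,G')\|\le C(\varepsilon+\|G\|+\|G'\|)\|G-G'\|.
\]
The contraction principle gives a solution $G=\varepsilon G_1+O(\varepsilon^2)$, with $G_1=-\mathcal L^{-1}\cP(a\bT_r)$. By \eqref{flux}, $\hat G_1=\hat a(\xi)V_{\xi/|\xi|}(F)$. Evaluating at $z=0$ proves \eqref{cellexp}.
\end{proof}

With $n_\pm=(\be_1\pm\be_2)/\sqrt2$, we introduce two vector fields on $\cH$,
\[
V^{\rm I}=V_{\be_1}-V_{\be_2},\qquad V^{\rm II}=V_{\be_1}+V_{\be_2}-V_{n_+}-V_{n_-}.
\]
In each of them the coefficients add up to zero. For this reason they can be produced by perturbations that vanish near the origin.

\begin{lemma}\label{L:profile}
Let $V\in\{\pm V^{\rm I},\pm V^{\rm II}\}$. For any $M,\eta'>0$ there is $a\in C_c^\infty(\R^d\setminus\{0\})$, even in each coordinate, such that $|V^a(F)-V(F)|_\tau\le\eta'$ for all $F\in\cH_M$.
\end{lemma}

\begin{proof}
Take a radial $\varphi\in C_c^\infty$ equal to $1$ near $0$. For $h>0$ put $\Lambda=I+(h^{-1}-1)n\otimes n$ and $\varphi_{n,h}(z)=\varphi(\Lambda z)$. Then
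\[
V^{\varphi_{n,h}}(F)=(2\pi)^{-d}\int V_{\Lambda\xi/|\Lambda\xi|}(F)\,\hat\varphi(\xi)\,d\xi.
\]
As $h\to0$, we have $\Lambda\xi/|\Lambda\xi|\to\pm n$ for a.e.\ $\xi$. By Lemma \ref{L:Vn} and dominated convergence, the integral tends to $\varphi(0)V_n(F)=V_n(F)$ uniformly on $\cH_M$. If $V=\sum c_jV_{n_j}$, take $a=\sum c_j\varphi_{n_j,h}$ with $h$ small. This function vanishes near $0$ because $\sum c_j=0$. It is even in each coordinate because the coordinate reflections fix the lines $\R\be_1$, $\R\be_2$ and permute the lines $\R n_\pm$.
\end{proof}

\subsection{Diagonal histories}
Let $F=\diag(e^{g_1},\dots,e^{g_d})$ with $g_j\in C^1([0,\tau])$ and $g_j(0)=0$. In this subsection and the next we write
\[
\rho=e^{-\sum g_j},\qquad D=\frac{\dot\rho}\rho,\qquad \Gamma=\frac{g_1-g_2}2,\qquad S=\dot\Gamma,\qquad q=\sum_{j\ge3}\dot g_j,
\]
with $q=0$ if $d=2$. Thus $D$ is the rate of compression and $S$ is the rate of shear. With all constitutive functions evaluated at $\rho(t)$, put
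\begin{equation}\label{beta}
\beta=\frac{2\rho\mu'}\nu,\qquad \omega=\frac\rho\nu\big((\mu+\lambda)'D+P'+\mu'q\big),\qquad A=\int_0^t\beta S\,ds,\qquad \Omega=\int_0^t\omega\,ds.
\end{equation}

\begin{lemma}\label{L:diag}
For $i=1,2$ we have $V_{\be_i}(F)=(1-E_i)e^{g_i}\,\be_i\otimes\be_i$, where $E_1=e^{-\Omega+A}$ and $E_2=e^{-\Omega-A}$.
\end{lemma}

\begin{proof}
Let $i=1$. We look for a solution of \eqref{flux} in the form $b=(1-E)e^{g_1}\be_1$ with $E(0)=1$. This corresponds to the variations $\delta r=1$, $\delta g_1=1-E$ and $\delta g_j=0$ for $j\ne1$. Hence $\delta\rho=\rho E$ and $\delta D=\dot E$. For any diagonal motion, $\sum\dot g_j=-D$ and
\[
\bT\be_1=-\Big(\nu D+2\mu\sum_{j\ne1}\dot g_j+P\Big)\exp\Big(\sum_{j\ne1}g_j\Big)\be_1.
\]
So \eqref{flux} reduces to
\[
\nu\dot E+\rho\Big(\nu'D+2\mu'\sum_{j\ne1}\dot g_j+P'\Big)E=0.
\]
Since $2\sum_{j\ne1}\dot g_j=-2S-D+q$ and $\nu'-\mu'=(\mu+\lambda)'$, this is $\dot E=(\beta S-\omega)E$. For $i=2$, the rate $S$ is replaced by $-S$.
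\end{proof}

\begin{remark}
The factor $E_i$ is the amplification of the relative density contrast in a layer with normal $\be_i$. For $F\equiv I$ it equals $e^{-P'(1)t/\nu(1)}$, the analogue of the weight of the Dirac mass in \cite{LY,WYZ}. If $\mu$ is constant, then $E_1=E_2$ along every diagonal history, in agreement with Hoff's theory.
\end{remark}

\subsection{The lamination flow}
We now follow the integral curves $\partial_\sigma F=V(F)$ in $\cH$. The parameter $\sigma$ will measure the total amplitude of the inserted layers, while $t$ remains the physical time. We call $F^*$ \emph{reachable} from $F^0$ if it is obtained from $F^0$ by following finitely many integral curves of $\pm V^{\rm I},\pm V^{\rm II}$, each over a finite interval of $\sigma$.

\begin{proposition}\label{P:flow}
Suppose \eqref{mono} holds. Let $F^0$ be a diagonal history of class $C^1$ on $[0,\tau_0]$ with $\dot F^0(0)=0$, and let $K>1$. Then for every sufficiently small $\tau>0$, a history $F^*$ with $1/\det F^*(\tau)=K$ is reachable from $F^0|_{[0,\tau]}$.
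\end{proposition}

\begin{proof}
We use only $V^{\rm I}$. By Lemma \ref{L:diag}, its flow on diagonal histories is
\[
\partial_\sigma g_1=1-E_1,\qquad \partial_\sigma g_2=E_2-1,\qquad \partial_\sigma g_j=0\quad(j\ge3).
\]
The right-hand side is Lipschitz on bounded sets of $C^1([0,\tau])$. So a solution continues as long as $D$ and $S$ stay bounded, and its restriction to a shorter time interval is again a solution. The function $q$ does not depend on $\sigma$, and $q(0)=0$. We have
\begin{equation}\label{f1}
\partial_\sigma\ln\rho=2e^{-\Omega}\sinh A,\qquad \partial_\sigma\Gamma=1-e^{-\Omega}\cosh A.
\end{equation}
Differentiating in $t$, we obtain
\begin{equation}\label{f2}
\partial_\sigma D=2e^{-\Omega}(\beta S\cosh A-\omega\sinh A),\qquad
\partial_\sigma S=e^{-\Omega}(\omega\cosh A-\beta S\sinh A).
\end{equation}
Since $\partial_\sigma\nu=\rho\nu'\partial_\sigma\ln\rho$, it follows from \eqref{beta}--\eqref{f2} that
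\begin{equation}\label{f3}
\partial_\sigma(\nu D)=2\rho e^{-\Omega}\big[2\mu'S\cosh A+(\mu'D-P'-\mu'q)\sinh A\big].
\end{equation}
Choose $\tau$ so small that $|q|\le1$ and $\mu'(r)|q|\le P'(r)/2$ on $[0,\tau]$, for all $r\in[1,K]$. Put $C_*=\max_{[1,K]}2\nu P'/\mu'$. By \eqref{mono}, there is $c_1>0$ such that
\begin{equation}\label{f4}
1\le\rho\le K,\quad \nu D\ge C_*\qquad\Longrightarrow\qquad \omega\ge c_1,\quad \mu'D-P'-\mu'q\ge0.
\end{equation}

\noindent$\bullet$ (Step 1: creating fast compression) At $t=0$ we have $\rho=1$ and $A=\Omega=q=0$. There \eqref{f2} is the closed linear system
\[
\partial_\sigma D=\frac{4\mu'}\nu S,\qquad \partial_\sigma S=\frac{(\mu+\lambda)'D+P'}\nu,\qquad D=S=0\ \text{ at }\sigma=0,
\]
with coefficients evaluated at $\rho=1$. By \eqref{mono}, $S\ge P'\sigma/\nu$ and $D\ge2\mu'P'\sigma^2/\nu^2$. Fix $\sigma_1$ for which this solution satisfies $S>0$ and $\nu D>C_*$.

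For small $\tau$ the flow exists up to $\sigma_1$. Indeed, suppose $|D|+|S|\le M_1$ on $[0,\tau]$, with $\tau(1+M_1)$ small. Then $\frac12\le\rho\le2$ and $|A|+|\Omega|\le1$. So \eqref{f2} gives $|\partial_\sigma(D,S)|\le C(1+|D|+|S|)$, with $C$ independent of $M_1$. Gronwall's lemma bounds $|D|+|S|$ on $[0,\sigma_1]$ independently of $M_1$. Taking $M_1$ larger than this bound, and then $\tau$ small, closes the argument. By continuity in $t$, after decreasing $\tau$ we have at $\sigma=\sigma_1$
\begin{equation}\label{inv}
S>0\ \text{ and }\ \nu D>C_*\ \text{ on }[0,\tau],\qquad \rho(\tau)<K.
\end{equation}

\noindent$\bullet$ (Step 2: persistence) Let $[\sigma_1,\sigma_*)$ be the maximal interval on which the flow exists and \eqref{inv} holds. On this interval $\rho$ increases in $t$, so $1\le\rho\le K$, and $\beta$ lies between two positive constants. Using $S>0$, \eqref{f4} and $\int_0^tD\,ds=\ln\rho$, we get
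\begin{equation}\label{f5}
0\le c\,\Gamma\le A\le C\Gamma,\qquad c_1t\le\Omega\le C,
\end{equation}
with constants independent of $\sigma$. By \eqref{f1}, $\partial_\sigma\Gamma\le1$. Hence $A$ is bounded on bounded intervals of $\sigma$. On such intervals \eqref{f2} is an affine system for $(D,S)$ with bounded coefficients, and so $D$ and $S$ stay bounded. Moreover, \eqref{f2}--\eqref{f4} give
\[
\partial_\sigma(\nu D)\ge0,\qquad \partial_\sigma S\ge-(\beta e^{-\Omega}\sinh A)S.
\]
Therefore, if $\sigma_*<\infty$, the flow extends past $\sigma_*$ and the first two inequalities in \eqref{inv} remain strict at $\sigma_*$. By maximality, $\rho(\tau)=K$ at $\sigma_*$.

\smallskip
\noindent$\bullet$ (Step 3: $\sigma_*$ is finite) At $t=\tau$, \eqref{f1} and \eqref{f5} give
\[
\partial_\sigma\Gamma\ge1-e^{-c_1\tau}\cosh(C\Gamma).
\]
The right-hand side is positive for small $\Gamma$, and $\Gamma(\tau)>0$ at $\sigma_1$. So $\Gamma(\tau)$, and hence $A(\tau)$, is bounded below by a positive constant on $[\sigma_1,\sigma_*)$. By \eqref{f1} and \eqref{f5}, the same is true of $\partial_\sigma\ln\rho(\tau)$. Since $\rho(\tau)<K$ on this interval, $\sigma_*<\infty$.
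\end{proof}

For general viscosity laws we use $V^{\rm II}$ to amplify the shear.

\begin{proposition}\label{P:flow2}
Under the assumptions of Theorem \ref{T3}, there is $c_0>0$ such that, for every sufficiently small $\tau>0$, a history $F^*$ with $|1/\det F^*(\tau)-1|\ge2c_0$ is reachable from $F^0\equiv I$.
\end{proposition}

\begin{proof}
Rescale time from $[0,\tau]$ to $[0,1]$. In \eqref{flux} this amounts to replacing $P$ by $\tau P$. In this proof the constitutive functions are evaluated at $\rho=1$, and remainders are measured in $H^1(0,1)$. For $F=I+H$ with $H$ and $\tau$ small, we have $\bT_F=O(|\dot H|+\tau)$. Hence \eqref{flux} and \eqref{ODEest} give
\begin{equation}\label{lin}
b_n=-\big(\mu I+(\mu+\lambda)n\otimes n\big)^{-1}\big[\mu'(H+H^{\mathsf T})+(\lambda'\tr H-\tau tP')I\big]n+O(|H|_1^2+\tau^2).
\end{equation}

For a coordinate reflection $R$ we have $V_{Rn}(RFR)=RV_n(F)R$. So $V^{\rm I}(F)$ and $V^{\rm II}(F)$ are diagonal when $F$ is diagonal, and their last $d-2$ columns vanish. Both flows therefore preserve the form
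\[
H=\diag\big(\gamma-\tfrac\varrho2,\ -\gamma-\tfrac\varrho2,\ 0,\dots,0\big),\qquad\text{for which}\quad 1/\det F=1+\varrho+O(|H|^2).
\]
Note that $Hn_\pm=-\frac\varrho2n_\pm+\gamma n_\mp$ and $n_+\otimes n_-+n_-\otimes n_+=\be_1\otimes\be_1-\be_2\otimes\be_2$. Up to errors $O(|H|_1^2+\tau^2)$, formula \eqref{lin} then yields
\begin{align*}
V^{\rm I}:&\qquad \partial_\sigma\gamma=\frac{(\mu+\lambda)'\varrho+\tau tP'}\nu,&&\partial_\sigma\varrho=\frac{4\mu'}\nu\gamma,\\
V^{\rm II}:&\qquad \partial_\sigma\gamma=2\mu'\Big(\frac1\mu-\frac1\nu\Big)\gamma,&&\partial_\sigma\varrho=0.
\end{align*}
By assumption, $k=2|\mu'|(1/\mu-1/\nu)>0$. Fix a small $\sigma_0>0$, depending only on the coefficients of these linear systems.

First follow $V^{\rm I}$ from $H=0$ for a length $\sigma_0$. This gives $\gamma=\gamma_0\tau t+O(\tau^2)$ and $\varrho=O(\tau)$, where $\gamma_0=\sigma_0P'/\nu+O(\sigma_0^3)>0$.

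Next follow $(\operatorname{sign}\mu')V^{\rm II}$, and put $s=\gamma_0\tau e^{k\sigma}$. As long as $|H|_1\le C's$, Duhamel's formula gives
\begin{equation}\label{grow}
\gamma=st+O(s^2),\qquad \varrho=O(\tau)+O(s^2),
\end{equation}
where the term $O(\tau)$ is the initial value of $\varrho$. Since $\tau\le s/\gamma_0$, a suitable fixed $C'$ closes this bootstrap as long as $s$ stays below a small constant independent of $\tau$. We stop when $s$ equals a small fixed number $s_1$, and we take $\tau\le s_1^2$.

Finally follow $V^{\rm I}$ for a length $\sigma_0$ again. By \eqref{grow}, at the final time $t=1$,
\[
1/\det F-1=s_1\Big(\frac{4\mu'}\nu\sigma_0+O(\sigma_0^3)\Big)+O(s_1^2).
\]
For $s_1$ small this is bounded away from zero, uniformly in $\tau$.
\end{proof}

\section{Ill-posedness}\label{sec:4}

It remains to show that every reachable history is approximated by histories of true solutions of \eqref{NS}.

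\subsection{Gluing one scale}

\begin{lemma}\label{L:glue}
Let $\rho_0$ be admissible on $[0,\tau]$ with history $F\in\cH_M$. Let $a\in C_c^\infty(\R^d\setminus\{0\})$ be even in each coordinate, and let $\varepsilon$ and $G$ be as in Lemma \ref{L:cell}. Then $\rho_0+\varepsilon a(\cdot/\delta)$ is admissible on $[0,\tau]$ for all small $\delta>0$. As $\delta\to0$, its history converges to $F+G(0,\cdot)$ in $H^1(0,\tau)$.
\end{lemma}

\begin{proof}
Let $\bar X$ be the flow for $\rho_0$. Let $X$ be the flow for the new data, on the part of $[0,\tau]$ where it exists. Put
\[
X(\delta z,t)=\bar X(\delta z,t)+\delta w(z,t),\qquad \bar F(z,t)=(\nabla\bar X)(\delta z,t),\qquad \bar r(z)=\rho_0(\delta z),\qquad r=\bar r+\varepsilon a.
\]
From now on all spatial derivatives and norms refer to $z$. Subtracting the two equations \eqref{Lag} gives
\begin{equation}\label{w}
\delta^2rw_{tt}-\dv\big[\bT(r,\bar F+\nabla w,\bar F_t+\nabla w_t)-\bT(\bar r,\bar F,\bar F_t)\big]=-\delta\varepsilon a\,\bar X_{tt}(\delta z,t),
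\end{equation}
with $w=w_t=0$ at $t=0$. Below, $c$ and $C$ may depend on $\rho_0$, $a$, $\varepsilon$ and $\tau$. They do not depend on $\delta$ or on the small parameter $\vartheta$ introduced next.

\smallskip
\noindent$\bullet$ (Step 1: approximate solution) By the definition of $\mathcal G$, there is a smooth $W(z,t)$, compactly supported in $z$ and vanishing for $t$ near $0$, such that
\[
\|\nabla W-G\|_{H^1(0,\tau;H^m)}\le\vartheta.
\]
Put $\tilde F=\bar F+\nabla W$ and $w=W+\zeta$. On the supports of $a$ and $W$, as $\delta\to0$, we have $\bar r=1$ and $(\bar F,\bar F_t)\to(F,\dot F)$ in $C^m$, uniformly in $t$. Outside these supports $(r,\tilde F)=(\bar r,\bar F)$. This has two consequences for small $\vartheta$ and $\delta<\delta(\vartheta)$.

First, $(r,\tilde F)$ takes values in a fixed compact subset of $\{r>0,\ \det F>0\}$.

Second, the field $\bT(r,\tilde F,\tilde F_t)-\bT(\bar r,\bar F,\bar F_t)$ converges in $L^2(0,\tau;H^m)$ to
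\[
\bT(1+\varepsilon a,F+\nabla W,\dot F+\nabla W_t)-\bT(1,F,\dot F).
\]
Let $Z_1$ be the image of that field under $\cP$. By \eqref{cell},
\begin{equation}\label{Z1}
\limsup_{\delta\to0}\|Z_1\|_{L^2(0,\tau;H^m)}\le C\vartheta.
\end{equation}

The remaining source term is $\delta f$, with $f=-\delta rW_{tt}-\varepsilon a\bar X_{tt}(\delta z,t)$. For fixed $\vartheta$, the function $f$ is bounded in $L^\infty(0,\tau;L^1\cap H^m)$. Splitting it at the frequency $|\xi|=\delta^{1/2}$, we obtain
\begin{equation}\label{Z2}
\delta f=\dv Z_2+\delta f_1,\qquad \|Z_2\|_{H^m}\le C_\vartheta\delta^{1/2},\qquad \|f_1\|_{H^m}\le C_\vartheta\delta^{d/4}.
\end{equation}
Put $p=\zeta_t$, and now let $\cA=\cA(r,\tilde F+\nabla\zeta)$. Equation \eqref{w} becomes
\begin{equation}\label{err}
\delta^2rp_t-\dv(\cA\nabla p)=\dv Z+\delta f_1,\qquad Z=Z_0+Z_1+Z_2,
\end{equation}
with $\zeta=p=0$ at $t=0$, where
\[
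Z_0=\bT(r,\tilde F+\nabla\zeta,\tilde F_t)-\bT(r,\tilde F,\tilde F_t).
\]

\noindent$\bullet$ (Step 2: energy estimate) Let $\mathcal Y=C_b^m+H^m$. Since $m>d/2+1$, this is an algebra stable under composition with smooth functions. For $\chi\in\mathcal Y$ we have the standard estimates
\[
\|\chi g\|_{H^k}\le C\|\chi\|_{\mathcal Y}\|g\|_{H^k}\quad(0\le k\le m),\qquad
\|[\partial^\alpha,\chi]g\|\le C\|\chi\|_{\mathcal Y}\|g\|_{H^{|\alpha|-1}}\quad(1\le|\alpha|\le m).
\]
The functions $r$, $1/r$ and $\tilde F$ are bounded in $\mathcal Y$. The function $\ell(t)=1+\|\tilde F_t\|_{\mathcal Y}$ is bounded in $L^2(0,\tau)$. These bounds are uniform in $\delta$ and $\vartheta$.

Assume for the moment that
\begin{equation}\label{boot}
\|\nabla\zeta\|_{H^m}\le c_*,
\end{equation}
where $c_*$ is so small that $\tilde F+\nabla\zeta$ stays in a fixed compact set of matrices with positive determinant. Then $\cA$ is bounded in $\mathcal Y$, and
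\begin{equation}\label{Z0}
\|Z_0\|_{H^m}\le C\ell(t)\|\nabla\zeta\|_{H^m}.
\end{equation}
Also, $\tilde F+\nabla\zeta$ is the gradient of the diffeomorphism $z\mapsto X(\delta z,t)/\delta$, so \eqref{coer} applies to $\cA$.

Divide \eqref{err} by $r$, apply $\partial^\alpha$ with $|\alpha|=k\le m$, and integrate against $r\partial^\alpha p$. We obtain
\begin{align*}
\frac{\delta^2}2\frac d{dt}\int r|\partial^\alpha p|^2+\int\cA\nabla\partial^\alpha p:\nabla\partial^\alpha p
={}&-\int\big([\partial^\alpha,\cA]\nabla p+\partial^\alpha Z\big):\nabla\partial^\alpha p\\
&+\int r\,[\partial^\alpha,r^{-1}]\dv(\cA\nabla p+Z)\cdot\partial^\alpha p+\delta\int r\,\partial^\alpha(f_1/r)\cdot\partial^\alpha p.
\end{align*}
For $k=0$ the commutators vanish. For $k\ge1$ we have $\|\partial^\alpha p\|\le\|\nabla p\|_{H^{k-1}}$, so they contribute at most
\[
C\|\nabla p\|_{H^{k-1}}\big(\|\nabla p\|_{H^k}+\|Z\|_{H^m}\big).
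\]
Sum over $|\alpha|=k$, and use \eqref{coer} and Young's inequality. This gives
\[
\delta^2\frac d{dt}\sum_{|\alpha|=k}\int r|\partial^\alpha p|^2+c\|\nabla^{k+1}p\|^2\le C\big(\|\nabla p\|_{H^{k-1}}^2+\|Z\|_{H^m}^2+\|f_1\|_{H^m}^2+\delta^2\|p\|_{H^m}^2\big),
\]
where the first term on the right is absent for $k=0$. Add these inequalities with weights decreasing fast enough in $k$ to absorb that term. Add also
\[
\frac d{dt}\|\nabla\zeta\|_{H^m}^2\le2\|\nabla\zeta\|_{H^m}\|\nabla p\|_{H^m}.
\]
By \eqref{Z0}, we obtain a quantity $\mathcal N$, comparable to $\delta^2\|p\|_{H^m}^2+\|\nabla\zeta\|_{H^m}^2$, such that
\[
\dot{\mathcal N}+c\|\nabla p\|_{H^m}^2\le C\ell(t)^2\mathcal N+C\big(\|Z_1\|_{H^m}^2+\|Z_2\|_{H^m}^2+\|f_1\|_{H^m}^2\big),\qquad \mathcal N(0)=0.
\]
Gronwall's lemma, \eqref{Z1} and \eqref{Z2} now give, for $\delta<\delta(\vartheta)$,
\begin{equation}\label{final}
\sup_t\big(\delta^2\|p\|_{H^m}^2+\|\nabla\zeta\|_{H^m}^2\big)+\int\|\nabla p\|_{H^m}^2\,dt\le C\vartheta^2.
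\end{equation}

\noindent$\bullet$ (Step 3: conclusion) For small $\vartheta$, estimate \eqref{final} improves \eqref{boot}. So both hold as long as the solution exists in $[0,\tau]$. For fixed $\delta$, they bound $X-y$ in $H^{m+1}$ and $X_t$ in $H^m$, and they bound $\det\nabla X$ above and below. Thus $\|(\rho-1,u)\|_{H^m}+\|1/\rho\|_{L^\infty}$ stays bounded, and by Proposition \ref{P:local} the solution is smooth on $[0,\tau]$.

The new history is $F+\nabla W(0,\cdot)+\nabla\zeta(0,\cdot)$. By \eqref{final} and the Sobolev embedding, it lies within $C\vartheta$ of $F+G(0,\cdot)$ in $H^1(0,\tau)$. Since $\vartheta$ is arbitrary, the lemma follows.
\end{proof}

The constants in this proof depend on the whole solution generated by $\rho_0$, but they affect only the choice of $\delta$. The limiting history, and the constants in Lemma \ref{L:cell}, depend on that solution only through $F$. This is what allows the number of steps to tend to infinity.

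\subsection{Gluing many scales}

\begin{proposition}\label{P:real}
Let $\rho_0$ be admissible on $[0,\tau]$ with history $F^0$, and let $F^*$ be reachable from $F^0$. For any $\eta>0$ there is a density $\rho_0'$, admissible on $[0,\tau]$ with history $F'$, such that
\[
\operatorname{supp}(\rho_0'-\rho_0)\subset B_\eta,\qquad \|\rho_0'-\rho_0\|_*\le\eta,\qquad |F'-F^*|_\tau\le\eta.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{L:Vn}, the flows depend continuously on their initial point. It is therefore enough to treat a single integral curve $F^\sigma$, $0\le\sigma\le\sigma_*$, of one field $V$. Choose $M$ and $r_*>0$ so that every history within distance $r_*$ of this curve belongs to $\cH_M$. Given $\eta'>0$, choose $a$ by Lemma \ref{L:profile}. Then take a large integer $N$ and put $\varepsilon=\sigma_*/N\le\varepsilon_0$.

Starting from $\rho_0^{(0)}=\rho_0$, we define admissible densities
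\[
\rho_0^{(k+1)}=\rho_0^{(k)}+\varepsilon a(\cdot/\delta_k),\qquad 0\le k<N,
\]
with histories $F_{k+1}$, where $F_0=F^0$. Suppose $F_k\in\cH_M$. By Lemma \ref{L:glue} and \eqref{cellexp}, we can choose $\delta_k$ so small that $\rho_0^{(k+1)}$ is admissible and
\[
|F_{k+1}-F_k-\varepsilon V(F_k)|_\tau\le\varepsilon\eta'+(C_a+1)\varepsilon^2.
\]
We also require that $a(\cdot/\delta_k)$ be supported in a ball $B_{\eta_k}\subset B_\eta$ on which $\rho_0^{(k)}=1$.

The field $V$ is bounded and Lipschitz on $\cH_M$. So the distance $d_k=|F_k-F^{k\varepsilon}|_\tau$ satisfies
\[
d_{k+1}\le(1+C\varepsilon)d_k+\varepsilon\eta'+(C_a+C)\varepsilon^2,\qquad d_0=0,
\]
where $C$ is independent of $a$, $\eta'$ and $N$. It follows that
\[
d_k\le\sigma_*e^{C\sigma_*}\big(\eta'+(C_a+C)\varepsilon\big).
\]
We choose first $\eta'$ small and then $N$ large, so that this bound is less than $\min(r_*,\eta)$. Then every $F_k$ lies in $\cH_M$, the induction continues up to $k=N$, and $|F_N-F^*|_\tau\le\eta$.

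The $N$ perturbations have disjoint supports, and $\|\cdot\|_*$ is invariant under dilations. Hence
\[
\|\rho_0^{(N)}-\rho_0\|_*=\frac{\sigma_*}N\big(\|a\|_{L^\infty}+N^{1/d}\|\nabla a\|_{L^d}\big).
\]
This tends to $0$ as $N\to\infty$, because $d\ge2$. We take $\rho_0'=\rho_0^{(N)}$.
\end{proof}

\subsection{Norm inflation and non-existence}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
The density $\rho_0\equiv1$ is admissible on every interval, with history $F^0\equiv I$. For Theorem \ref{T1}, apply Proposition \ref{P:flow} with $2K$ in place of $K$. For Theorem \ref{T3}, apply Proposition \ref{P:flow2}. In both cases take $\tau<\eta$, and approximate $F^*$ by Proposition \ref{P:real}. Since convergence in $H^1(0,\tau)$ is uniform, the conclusions follow from \eqref{centre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $\eta<1/2$. Start with $\rho_0^1\equiv1$ and $\tau_1=1$. For $k\ge2$ we construct densities $\rho_0^k$, admissible on $[0,\tau_k]$, whose solutions $(\rho^k,u^k)$ satisfy
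\begin{equation}\label{ind}
\tau_k\le1/k,\qquad \rho^k(0,\tau_k)>k,\qquad \operatorname{supp}(\rho_0^k-\rho_0^{k-1})\subset B_{\eta_k},\qquad \|\rho_0^k-\rho_0^{k-1}\|_*\le\eta_k.
\end{equation}
This is possible for any choice of $\eta_k>0$. Indeed, by \eqref{centre} the history of $\rho_0^{k-1}$ satisfies the assumptions of Proposition \ref{P:flow}. We apply that proposition with $K=2k$, and then Proposition \ref{P:real}.

Once $\rho^k$ has been constructed, continuity gives
\[
c_k:=\|(\rho^k-k)_+\|_{L^2(\R^d\times(0,\tau_k))}>0.
\]
Let $C_k$ be the constant of Lemma \ref{L:ws} for $(\rho^k,u^k)$ on $[0,\tau_k]$, with $K=k$. At step $k$ we choose $\eta_k\le2^{-k}\eta$ so small that \eqref{ind} implies
\[
C_j\|\rho_0^k-\rho_0^{k-1}\|\le2^{-k}c_j\qquad\text{for }2\le j<k.
\]
Then $\rho_0^k$ converges uniformly to a continuous density $\rho_0$, with $\rho_0=1$ outside $B_\eta$ and $\|\rho_0-1\|_*\le\eta$. This density is smooth away from the origin, because the supports in \eqref{ind} shrink to the origin. Moreover,
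\[
C_k\|\rho_0-\rho_0^k\|\le c_k/2\qquad\text{for all }k\ge2.
\]

Suppose that $(\rho,u)$ is a finite energy weak solution on $(0,T)$ with data $(\rho_0,0)$ and $\rho,1/\rho\in L^\infty$. Choose $k\ge2$ so large that $\tau_k<T$ and $1/k\le\rho\le k$. Then $|\rho^k-\rho|\ge(\rho^k-k)_+$, and Lemma \ref{L:ws} gives
\[
c_k\le\|\rho^k-\rho\|_{L^2(\R^d\times(0,\tau_k))}\le C_k\|\rho_0-\rho_0^k\|\le c_k/2.
\]
This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} K. Astala, D. Faraco and L. Sz\'ekelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 7 (2008), 1--50.

\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} 201 (2015), 97--157.

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

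\bibitem{CMZ} Q. Chen, C. Miao and Z. Zhang, On the ill-posedness of the compressible Navier-Stokes equations in the critical Besov spaces, \emph{Rev. Mat. Iberoam.} 31 (2015), 1375--1402.

\bibitem{Da} R. Danchin, A Lagrangian approach for the compressible Navier-Stokes equations, \emph{Ann. Inst. Fourier} 64 (2014), 753--791.

\bibitem{DFP} R. Danchin, F. Fanelli and M. Paicu, A well-posedness result for viscous compressible fluids with only bounded density, \emph{Anal. PDE} 13 (2020), 275--316.

\bibitem{DM} R. Danchin and P. B. Mucha, Compressible Navier-Stokes equations with ripped density, \emph{Comm. Pure Appl. Math.} 76 (2023), 3437--3492.

\bibitem{El} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, \emph{Ann. of Math.} 194 (2021), 647--727.

\bibitem{EM} T. M. Elgindi and N. Masmoudi, $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1979--2025.

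\bibitem{Fa} D. Faraco, Milton's conjecture on the regularity of solutions to isotropic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 889--909.

\bibitem{FJN} E. Feireisl, B. J. Jin and A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier-Stokes system, \emph{J. Math. Fluid Mech.} 14 (2012), 717--730.

\bibitem{H1} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{H2} D. Hoff, Strong convergence to global solutions for multidimensional flows of compressible, viscous fluids with polytropic equations of state and discontinuous initial data, \emph{Arch. Rational Mech. Anal.} 132 (1995), 1--14.

\bibitem{HLX} X. Huang, J. Li and Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 65 (2012), 549--585.

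\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Thesis, Kyoto University, 1983.

\bibitem{LY} T.-P. Liu and S.-H. Yu, Navier-Stokes equations in gas dynamics: Green's function, singularity, and well-posedness, \emph{Comm. Pure Appl. Math.} 75 (2022), 223--348.

\bibitem{Mi} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{PV} L. Pescatore and A. Violini, Uniqueness of solutions to the 2D compressible Navier-Stokes equations for bounded densities, arXiv:2610.18178.

\bibitem{Se} D. Serre, Local existence for viscous system of conservation laws: $H^s$-data with $s>1+d/2$, \emph{Contemp. Math.} 526 (2010), 339--358.

\bibitem{VY} A. F. Vasseur and C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier-Stokes equations, \emph{Invent. Math.} 206 (2016), 935--974.

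\bibitem{WYZ} H. Wang, S.-H. Yu and X. Zhang, Compressible Navier-Stokes equation with BV initial data: Part II. Global stability, arXiv:2111.10051.

\bibitem{Zh} T. Zhang, Global solutions of compressible Navier-Stokes equations with a density-dependent viscosity coefficient, arXiv:0904.1659.

\bibitem{ZF} T. Zhang and D. Fang, Compressible flows with a density-dependent viscosity coefficient, \emph{SIAM J. Math. Anal.} 41 (2010), 2453--2488.

\bibitem{Zo} S. M. Zodji, Discontinuous solutions for the Navier-Stokes equations with density-dependent viscosity, arXiv:2312.07578.

\end{thebibliography}

\end{document}
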